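\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\G}{\Gamma}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\cusp}{\mathrm{cusp}}
\title{Kummer extensions and Fourier expansions\\ on Hilbert modular varieties}
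\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $S/\Q$ be an open Hilbert modular variety for a totally real field
$F$ of degree $r$. Its $\ell$-adic cohomology is made up of the
interior cohomology and a contribution from the cusps, and one can ask
whether the Galois action keeps these two parts separate.

For $r=1$ it does, by the theorem of Manin and Drinfeld. For $r>1$ the
Hecke operators still split off the cusp forms, but they do not
separate the boundary from the Chern classes of the line bundles
$\calL_\tau$ of modular forms. Caspar \cite{Cas} found that on a
surface these form a nonsplit Kummer extension. The case of general $r$
was settled by Davidescu and Scholl \cite{DS}, and independently by
Silliman \cite{Si}. The only nonsplit extensions are $H^2_c$ and its
dual $H^{2r-2}$, and their class is the Kummer map on the units of $F$.

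Both computations of this class take place on a smooth toroidal
compactification over a number field. One extends $\calL_\tau$ to it,
locates the restriction of $\calL_\tau$ in the Picard group of the
boundary divisor, and passes from there to a Galois extension by way of
cycle classes in absolute \'etale cohomology.

In this paper we prove the two main theorems of \cite{DS} (Theorems
\ref{thm:split} and \ref{thm:class} below) without any of these steps.
By Hilbert's Theorem 90, a compactly supported lift of
$c_1(\calL_\tau)$ modulo $N$ is represented near a cusp by a section
$f$ of $\calL_\tau$ whose divisor is divisible by $N$. So $f=g^N$ for a
Fourier series $g=\sum a_\xi q^\xi$. For a unit $u$ in a subgroup of
finite index, the ratio $a_{u^2\xi}/a_\xi$ is an $N$th root of
$\tau(u)$, and the Galois action on this ratio is the Kummer cocycle.
Apart from Harder's description of the cohomology, which is needed to
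state the result, the computation uses only the Kummer sequence and the
fact that modular forms defined over a number field have Fourier
coefficients in a number field. It also gives the Galois action on the
boundary $H^1$, and it applies unchanged when $r=2$.

The cup product argument for Theorem \ref{thm:split} is that of
\cite{DS}; what is new is the proof of Theorem \ref{thm:class}. As in
\cite{Cas,DS,Si}, the units enter through the factor of automorphy at a
cusp. Lifts of Chern classes to minimal compactifications were studied
by Goresky and Pardon \cite{GP}, and the resulting extensions of Hodge
structures by Looijenga \cite{Lo}. The use of characters of the
stabiliser to study divisors near a cusp goes back to Freitag
\cite{Fr72}. The description of torsion cohomology by line bundles with
trivialisations is familiar from the theory of $1$-motives
\cite[\S10]{De74}.

\section{Hilbert modular varieties}

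From now on $r>1$. Let $\frako_F$ be the ring of integers of $F$, and
$\Sigma$ the set of embeddings of $F$ in $\Qbar\subset\C$. The absolute
Galois group of a number field $k\subset\Qbar$ is denoted $\G_k$. The
cohomology of a variety over $\Q$ always means that of its base change
to $\Qbar$.

Let $G\subset R_{F/\Q}GL_2$ be the subgroup of matrices with determinant
in $\Gm$. Let $S/\Q$ be its Shimura variety of level $K$, and put
$\Sbar=S\otimes\Qbar$. We take $K$ to be neat; this assumption is
removed in the last section.

\subsection*{The minimal compactification}

The minimal compactification $j\colon S\to S^*$ is a normal projective
variety, obtained by adding a finite scheme $S^\infty$ of cusps. Put
$H^n_\partial(S,-)=H^n(S^\infty,Rj_*(-))$, so that there is an exact
sequence
\begin{equation}\label{eq:long}
 H^{n-1}(S,-)\to H^{n-1}_\partial(S,-)\xrightarrow{\ \partial\ }
 H^n_c(S,-)\to H^n(S,-)\to H^n_\partial(S,-).
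\end{equation}
The image of $H^n_c$ in $H^n$ is the interior cohomology $H^n_!$.

For each cusp $y\in S^\infty(\Qbar)$, write the corresponding component
of $S(\C)$ as $\Lambda_y\backslash\frakH^\Sigma$ with $y$ at $\infty$.
Here $\frakH$ is the upper half plane and $\Lambda_y\subset SL_2(F)$ is
a torsion-free congruence subgroup. Let $P_y\subset\Lambda_y$ be the
upper triangular subgroup, and $d\colon P_y\to\frako_F^*$ the lower
right entry. The sets
\[
 B_t=\Bigl\{z\in\frakH^\Sigma : \prod_\tau\operatorname{Im}z_\tau>t\Bigr\}
\]
are convex, and for large $t$ the quotients $P_y\backslash B_t$ form a
basis of punctured neighbourhoods of $y$. By the comparison theorem,
$H^n_\partial(S,-)=\bigoplus_yH^n(P_y,-)$.

We use the following results of Harder \cite{Ha75} (see also
\cite[Ch.~III]{Fr90}). First, $d$ induces isomorphisms
$\bigwedge^n\Hom(\frako_F^*,\Q)\simeq H^n(P_y,\Q)$ for $n<r$. In
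particular
\begin{equation}\label{eq:H1}
 H^1_\partial(S,\Ql)=\Hom(\frako_F^*,H^0(S^\infty,\Ql))
\end{equation}
as vector spaces. Secondly, for $2\le n\le r$ the sequence
\begin{equation}\label{eq:short}
 0\to H^{n-1}_\partial(S,\Ql)\to H^n_c(S,\Ql)\to H^n_!(S,\Ql)\to0
\end{equation}
is exact. Its Poincar\'e dual is, up to twist,
\begin{equation}\label{eq:dual}
 0\to H^{2r-n}_!(S,\Ql)\to H^{2r-n}(S,\Ql)\to
 H^{2r-n}_\partial(S,\Ql)\to0 .
\end{equation}
Thirdly, $H^1(S,\Ql)=0$, so the finitely generated groups $\Lambda_y$
have finite abelianisation. We may therefore fix a subgroup
$\Delta\subset\frako_F^*$ of finite index such that
\begin{equation}\label{eq:Delta}
 \gamma_u=\begin{pmatrix}u^{-1}&0\\0&u\end{pmatrix}
 \in[\Lambda_y,\Lambda_y]\qquad\text{for all $u\in\Delta$ and all $y$.}
\end{equation}

Let $A_y$ be the henselisation of the local ring $\mathcal O_y$ of
$S^*\otimes\Qbar$ at $y$. It is a normal domain. Let $\calK_y$ be its
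fraction field and $V_y=\Spec A_y\setminus\{y\}$, a regular scheme. Then
$H^n(V_y,\mu_N)$ is the stalk of $R^nj_*\mu_N$ at $y$, and so
$H^1(V_y,\mu_N)=\Hom(P_y,\mu_N)$.

\subsection*{The line bundles $\calL_\tau$}

For $\tau\in\Sigma$ let $\calL_\tau$ be the line bundle on $\Sbar$ with
factor of automorphy $\tau(c)z_\tau+\tau(d)$, that is, the $\tau$-part
of the Hodge bundle \cite[\S6]{Ra}. Its Chern class $\eta_\tau$ lies in
$H^2_!(S,\Ql(1))$, and $\sigma\eta_\tau=\eta_{\sigma\tau}$ for
$\sigma\in\G_\Q$. Modular forms are the sections of tensor products of
the $\calL_\tau$. Since $\bigotimes_\tau\calL_\tau$ is ample, every
rational section of $\calL_\tau^m$, $m\ge0$, is a quotient of modular
forms.

We view modular forms as functions on $\frakH^\Sigma$ by means of the
usual trivialisations (the differentials $2\pi i\,dw_\tau$ on the
universal abelian variety). The easy half of the $q$-expansion principle
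(\cite[\S6]{Ra}, \cite[Ch.~I]{Ka}) says that for every sufficiently
large number field $k$:
\begin{itemize}
\item[(Q)] \emph{A modular form defined over $k$ has Fourier
 coefficients in $k$ at every cusp.}
\end{itemize}
Fix such a field $k$, Galois over $\Q$ and containing the conjugates of
$F$, over which all the cusps, components and bundles $\calL_\tau$ are
defined. Then $\G_k$ acts on $A_y$, on $\calK_y$, and on the sections of
$\calL_\tau^m$ over $\calK_y$.

\subsection*{Fourier expansions}

Fix a cusp $y$. Let $R$ be the ring of formal series $\sum a_\xi q^\xi$
with $a_\xi\in\C$, in which $\xi$ runs over $0$ and the totally positive
elements of some lattice in $F$. Only finitely many such $\xi$ have trace
below a given bound, and looking at the terms of least trace shows that
$R$ is a domain.

Suppose that $g$ is holomorphic on $B_t$ and that
$g(\gamma z)=\chi(\gamma)g(z)$, for a character $\chi\colon P_y\to\C^*$
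which has finite order on the translations. Then $g$ has an expansion
$\sum a_\xi q^\xi$, with $q^\xi=\exp(2\pi i\sum_\tau\tau(\xi)z_\tau)$ and
$\xi$ in a lattice in $F$. Since $\gamma_uz=u^{-2}z$,
\begin{equation}\label{eq:coeff}
 a_{u^2\xi}=\chi(\gamma_u)\,a_\xi\qquad(u\in\Delta).
\end{equation}
The expansion belongs to $R$, by Koecher's argument. Indeed, suppose
that $a_\xi\ne0$ and $\tau(\xi)<0$ for some $\tau$, and take
$u\in\Delta$ of absolute value $>1$ at $\tau$ and $<1$ at the other
embeddings. By \eqref{eq:coeff} the terms indexed by $u^{2n}\xi$ are
then unbounded as $n\to\infty$, contradicting convergence.

Now let $N\ge1$ and $m\ge0$, and let $f$ be a nonzero section of
$\calL_\tau^m$ over $\calK_y$ whose divisor on $V_y$ is divisible by
$N$. The section and the divisibility spread out to a punctured \'etale
neighbourhood of $y$. So for large $t$ we can regard $f$ as a
meromorphic function on $B_t$ with divisor divisible by $N$. As $B_t$ is
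simply connected, $f=g^N$ with $g$ meromorphic. For $\gamma\in P_y$ we
have $f(\gamma z)=\tau(d(\gamma))^mf(z)$, and therefore
\begin{equation}\label{eq:chi}
 g(\gamma z)=\chi_f(\gamma)\,g(z),\qquad
 \chi_f(\gamma)^N=\tau(d(\gamma))^m,
\end{equation}
for a character $\chi_f\colon P_y\to\Qbar^*$. This character is
independent of the choice of $g$, and is multiplicative in $f$.

When $m=0$, the character $\chi_f$ is the monodromy of the \'etale cover
of $V_y$ obtained by adjoining $f^{1/N}$. In other words, it is the
element of $H^1(V_y,\mu_N)$ whose restriction to $\calK_y$ is the Kummer
class of $f$. By Kummer theory, all elements of $H^1(V_y,\mu_N)$ arise in
this way.

\begin{lem}\label{lem:fourier}
 For $\sigma\in\G_k$ and $u\in\Delta$ one has
 $\chi_{\sigma f}(\gamma_u)=\sigma\bigl(\chi_f(\gamma_u)\bigr)$.
\end{lem}

\begin{proof}
 Extend $\sigma$ to an automorphism of $\C$, and let it act on $R$ and
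 its fraction field through the coefficients. We first check that
 Fourier expansion commutes with $\sigma$. By (Q) it does so on
 quotients of modular forms, and in particular on $\mathcal O_y$. Let
 $\mathfrak m$ be the maximal ideal of $A_y$. The expansions of its
 elements have no constant term, and their exponents lie in a fixed
 lattice. So there is $c>0$ such that elements of
 $\mathfrak m^n=\sigma\mathfrak m^n$ involve only exponents of trace at
 least $cn$. Since $A_y=\mathcal O_y+\mathfrak m^n$ for every $n$,
 expansion commutes with $\sigma$ on $A_y$, and so on $\calK_y$. The same
 is then true for $f$, which is an element of $\calK_y$ times a quotient
 of modular forms.

 Multiplying $f$ by the $N$th power of a nonzero element of $A_y$
 changes neither $\chi_f$ nor $\chi_{\sigma f}$, so we may assume that
 $f$ is regular on $V_y$. Then $f=g^N$ and $\sigma f=h^N$ with $g$ and
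 $h$ holomorphic. In the domain $R$ we have $h^N=(\sigma g)^N$. Thus if
 $g=\sum a_\xi q^\xi$, then $h=\zeta\sum\sigma(a_\xi)q^\xi$ for some
 $\zeta\in\mu_N$. Choose $\xi$ with $a_\xi\neq0$. Applying
 \eqref{eq:coeff} to $h$ and to $g$ gives
 \[
  \chi_{\sigma f}(\gamma_u)=\sigma(a_{u^2\xi})/\sigma(a_\xi)
  =\sigma\bigl(\chi_f(\gamma_u)\bigr).\qedhere
 \]
\end{proof}

For $m=0$ the lemma says that evaluation at $\gamma_u$ is a
$\G_k$-equivariant map $H^1(V_y,\mu_N)\to\mu_N$. Pass to the limit over
powers $N$ of $\ell$, untwist, and use \eqref{eq:H1}. This shows that
$\G_k$ acts trivially on $H^1_\partial(S,\Ql)$, and hence, by cup
product, on $H^n_\partial(S,\Ql)$ for all $n<r$.

\section{The extension classes}

For a component $C$ of $\Sbar$, let $\eta_{C,\tau}$ be the class equal to
$\eta_\tau$ on $C$ and to zero elsewhere. For $I\subset\Sigma$ with
$0<\#I<r$ put $\eta_{C,I}=\prod_{\tau\in I}\eta_{C,\tau}$. Harder
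\cite{Ha75,Ha87} shows that for $0<n<2r$
\[
 H^n_!(S,\Ql)=H^n_A(S,\Ql)\oplus H^n_\cusp(S,\Ql),
\]
where the summands are stable under $\G_\Q$ and the Hecke operators, and
are as follows.
\begin{itemize}
\item $H^n_A=0$ for odd $n$, and the $\eta_{C,I}$ with $\#I=p$ form a
 basis of $H^{2p}_A(S,\Ql(p))$. Thus
 $H^2_A(S,\Ql)=H^0(S,\Ql)\otimes\Ql[\Sigma](-1)$.
\item $H^n_\cusp=0$ for $n\ne r$, and no system of Hecke eigenvalues in
 $H^r_\cusp$ occurs in $H^*_A$ or $H^*_\partial$ (the Manin--Drinfeld
 principle).
\end{itemize}

\begin{thm}\label{thm:split}
 The sequences \eqref{eq:short} and \eqref{eq:dual} split uniquely over
 $\G_\Q$ when $2<n\le r$. That is, as $\G_\Q$-modules,
 \begin{itemize}
 \item[(i)] $H^n_c(S,\Ql)=H^n_!(S,\Ql)\oplus H^{n-1}_\partial(S,\Ql)$
  for $2<n\le r$;
 \item[(ii)] $H^n(S,\Ql)=H^n_!(S,\Ql)\oplus H^n_\partial(S,\Ql)$
  for $r\le n<2r-2$.
 \end{itemize}
\end{thm}

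\begin{proof}
 By duality we need only consider \eqref{eq:short}. Two splittings differ
 by an equivariant map $H^n_!\to H^{n-1}_\partial$. Such a map is zero,
 because the interior $H^n$ of a smooth variety is pure of weight $n$
 \cite[3.3.6]{De80}, whereas $\G_k$ acts trivially on the target.

 The cuspidal generalised Hecke eigenspaces in $H^r_c$ give a splitting
 over $H^r_\cusp$. It remains to lift $H^{2p}_A$ for $p\ge2$. Choose
 lifts $e_{C,\tau}\in H^2_c(S,\Ql(1))$ of the $\eta_{C,\tau}$, and send
 $\eta_{C,I}$ to $\prod_{\tau\in I}e_{C,\tau}$. The product
 $H^*_c\otimes H^*_c\to H^*_c$ factors through $H^*\otimes H^*_c$, so a
 product of two or more compactly supported classes depends only on
 their images in $H^*$. Our section is therefore independent of the
 lifts. As $\G_\Q$ permutes the $\eta_{C,\tau}$, it is equivariant.
\end{proof}

For a number field $L$ let $\kappa_L\colon L^*\to H^1(\G_L,\Ql(1))$ be
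the Kummer map. Under Shapiro's lemma $\kappa_F$ becomes a map
\[
 \kappa'_F\colon F^*\to H^1(\G_\Q,\Ql^\Sigma(1)),
\]
and the restriction of $\kappa'_F(x)$ to $\G_k$ is
$(\kappa_k(\tau x))_{\tau\in\Sigma}$. Sending each cusp to its component
gives an equivariant map
$\varepsilon^*\colon H^0(S,\Ql)\to H^0(S^\infty,\Ql)$.

\begin{thm}\label{thm:class}
 The identification \eqref{eq:H1} is $\G_\Q$-equivariant. Let $E$ be the
 inverse image of $H^2_A(S,\Ql)$ in $H^2_c(S,\Ql)$, so that
 $E=H^2_c(S,\Ql)$ if $r>2$. Then the class of
 \[
  0\to H^1_\partial(S,\Ql)\to E\to H^2_A(S,\Ql)\to0
 \]
 in the group
 \begin{multline*}
  \Ext^1_{\G_\Q}\bigl(H^2_A(S,\Ql),H^1_\partial(S,\Ql)\bigr)\\
  =\Hom\Bigl(\frako_F^*,\,H^1\bigl(\G_\Q,
  \Hom(H^0(S,\Ql),H^0(S^\infty,\Ql))\otimes\Ql^\Sigma(1)\bigr)\Bigr)
 \end{multline*}
 is $u\mapsto\varepsilon^*\otimes\kappa'_F(u)$. In particular it is
 nonzero.
\end{thm}

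\begin{rems}
 (i) Through \eqref{eq:dual}, this also determines the extension in
 $H^{2r-2}(S,\Ql)$.

 (ii) As in \cite{DS}, the overall sign is a matter of convention. It is
 reversed by changing the sign of $\partial$, or by using the other
 diagonal entry in \eqref{eq:H1}. We normalise $\partial$ by
 \eqref{eq:change} below.
\end{rems}

The proof rests on a description of compactly supported lifts of a Chern
class, in which modular forms play no part. Put $V=\coprod_yV_y$ and
$W=\coprod_y\Spec\calK_y$. For a unit $a=(a_y)$ on $W$ whose divisor on
$V$ is divisible by $N$, write $\chi_a=(\chi_{a_y})\in H^1(V,\mu_N)$.

\begin{prop}\label{prop:lift}
 Let $\calL$ be a line bundle on $S\otimes k$, and let
 $e\in H^2_c(S,\mu_N)$ be a lift of $c_1(\calL)$. There is a
 trivialisation $f$ of $\calL$ over $W$, whose divisor on $V$ is
 divisible by $N$, such that
 \[
  \sigma e-e=\partial\chi_{\sigma f/f}\qquad\text{for all $\sigma\in\G_k$.}
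 \]
\end{prop}

\begin{proof}
 For a morphism $X'\to X$, let $H^*(X,X';-)$ denote the cohomology of the
 mapping fibre of $R\Gamma(X,-)\to R\Gamma(X',-)$. Recall that
 $H^1(X,X';\Gm)$ is the group of line bundles on $X$ with a
 trivialisation over $X'$. Since $R\Gamma(V_y,\mu_N)$ is the stalk of
 $Rj_*\mu_N$ at $y$, we have $H^n_c(S,\mu_N)=H^n(\Sbar,V;\mu_N)$, and
 \eqref{eq:long} is the sequence of this pair.

 The Kummer sequence attaches to each trivialisation $f$ of $\calL$ over
 $W$ a class $c(\calL,f)\in H^2(\Sbar,W;\mu_N)$ lifting $c_1(\calL)$. If
 $a$ is a unit on $W$ with Kummer class $[a]\in H^1(W,\mu_N)$, then
 \begin{equation}\label{eq:change}
  c(\calL,af)=c(\calL,f)+\partial[a].
 \end{equation}
 Any two lifts of $c_1(\calL)$ differ by an element of
 $\partial H^1(W,\mu_N)$. By Hilbert's Theorem 90, every element of
 $H^1(W,\mu_N)$ is a Kummer class. So we can choose $f$ such that
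 $c(\calL,f)$ is the image of $e$ under
 \[
  \rho\colon H^2(\Sbar,V;\mu_N)\to H^2(\Sbar,W;\mu_N).
 \]

 Next, $H^0(V,W;\Gm)=0$, and $H^1(V,W;\Gm)$ is the free abelian group
 $\Div V$ of divisors on $V$. The Kummer sequence therefore gives
 \[
  H^1(V,W;\mu_N)=0,\qquad \Div V/N\Div V\hookrightarrow H^2(V,W;\mu_N).
 \]
 The restriction of $c(\calL,f)=\rho(e)$ to $(V,W)$ is the class of
 $\dv f$. It vanishes, because $(V,W)\to(\Sbar,V)$ factors through
 $(V,V)$. Hence $N$ divides $\dv f$. Finally, by functoriality and
 \eqref{eq:change},
 \[
  \rho(\sigma e-e)=c(\calL,\sigma f)-c(\calL,f)
  =\partial[\sigma f/f]=\rho(\partial\chi_{\sigma f/f}),
 \]
 and $\rho$ is injective because $H^1(V,W;\mu_N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
 The group $\G_k$ acts trivially on $H^2_A(S,\Ql(1))$. So the class of
 $E$ over $k$ is the connecting homomorphism
 \[
  \delta\colon H^2_A(S,\Ql(1))\to H^1(\G_k,H^1_\partial(S,\Ql(1))).
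 \]
 For a cusp $y$ and $u\in\frako_F^*\otimes\Ql$, let
 $\ev_{y,u}\colon H^1_\partial(S,\Ql)\to\Ql$ be the evaluation map given
 by \eqref{eq:H1}. We claim that
 \begin{equation}\label{eq:main}
  \ev_{y,u}\delta(\eta_\tau)=\kappa_k(\tau u)
  \quad\text{in $H^1(\G_k,\Ql(1))$.}
 \end{equation}

 By linearity we may assume that $u\in\Delta$. Choose $m\ge1$ such that
 $c_1(\calL_\tau^m)$ has a lift $e\in H^2_c(S,\Zl(1))$. As
 $H^1(S,\Zl(1))=0$, we have $\sigma e-e=\partial b_\sigma$ for a unique
 $b_\sigma\in H^1_\partial(S,\Zl(1))$, and the cocycle $(b_\sigma)$
 represents $m\,\delta(\eta_\tau)$. Let $N$ be a power of $\ell$, and
 apply Proposition \ref{prop:lift} to $e$ modulo $N$ to obtain
 $f=(f_y)$. Then $b_\sigma$ modulo $N$ differs from $\chi_{\sigma f/f}$
 by a class from $H^1(S,\mu_N)$, and such a class is trivial on
 $\gamma_u\in P_y$ by \eqref{eq:Delta}. Put $\alpha=\chi_{f_y}(\gamma_u)$.
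 By Lemma \ref{lem:fourier} and \eqref{eq:chi},
 \[
  b_\sigma(\gamma_u)\bmod N
  =\frac{\chi_{\sigma f_y}(\gamma_u)}{\chi_{f_y}(\gamma_u)}
  =\frac{\sigma\alpha}{\alpha},\qquad \alpha^N=\tau(u)^m .
 \]
 This is a Kummer cocycle of $\tau(u)^m$. Since
 $H^1(\G_k,\Zl(1))=\varprojlim H^1(\G_k,\mu_N)$, we obtain
 \eqref{eq:main} on dividing by $m$.

 It remains to descend from $k$ to $\Q$. Note that $\kappa_k$ is
 injective on $\frako_k^*\otimes\Ql$, because $\frako_k^*$ is finitely
 generated and $\frako_k^*/\frako_k^{*N}$ injects into $k^*/k^{*N}$. Let
 $\sigma\in\G_\Q$. It carries the summand of $H^1_\partial$ at $y$ to the
 summand at $\sigma y$, so $\ev_{y,u}\circ\,\sigma^{-1}=\ev_{\sigma y,u'}$
 for some $u'\in\frako_F^*\otimes\Ql$. As $E$ is a $\G_\Q$-module and
 $\G_k$ is normal in $\G_\Q$, the map $\delta$ commutes with $\sigma$. So
 \eqref{eq:main} gives
 \[
  \kappa_k(\sigma\tau u')=\ev_{\sigma y,u'}\delta(\sigma\eta_\tau)
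  =\sigma\bigl(\ev_{y,u}\delta(\eta_\tau)\bigr)=\kappa_k(\sigma\tau u).
 \]
 Hence $u'=u$, which says that \eqref{eq:H1} is $\G_\Q$-equivariant.

 Over $k$ the extension is a direct sum over the components $C$ of
 $\Sbar$. By \eqref{eq:main}, therefore, $\ev_{y,u}\delta(\eta_{C,\tau})$
 is $\kappa_k(\tau u)$ if $y$ is a cusp of $C$, and zero otherwise. These
 are exactly the components of the restriction of
 $\varepsilon^*\otimes\kappa'_F(u)$ to $\G_k$, and they are not all zero
 when $u$ has infinite order. With $\Ql$-coefficients, restriction from
 $\G_\Q$ to $\G_k$ is injective on $H^1$, and the theorem follows.
\end{proof}

\section{Further remarks}

Both theorems extend to a Shimura variety $S$ of arbitrary level, either
for $G$ or for $R_{F/\Q}GL_2$. Harder's description of the cohomology
holds for such an $S$. The $\eta_\tau$ are then rational classes, still
satisfying $\sigma\eta_\tau=\eta_{\sigma\tau}$, and \eqref{eq:H1} is
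defined using the part of each stabiliser which lies in $SL_2(F)$.

Over a suitable number field $k$ there is a finite surjection $S'\to S$,
where $S'$ is a disjoint union of components of varieties of the kind
treated above. Pullback preserves the $\eta_\tau$, is injective on
boundary cohomology, and is compatible with \eqref{eq:H1}. So $\G_k$ acts
trivially on $H^n_\partial(S,\Ql)$ for $n<r$, and \eqref{eq:main} at a
cusp of $S$ follows from \eqref{eq:main} at any cusp of $S'$ above it.
Given these two facts, the proof of Theorem \ref{thm:split} and the
descent from $k$ to $\Q$ apply as written. The case of $GL_2$ is the one
used in \cite[\S3]{DS} to extend the Galois action on $H^*(S)$ to the
plectic Galois group.

\end{document}
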